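\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\mcr}{\operatorname{mcr}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cp}{\mathbin{\square}}

\title{Minor crossing number of the hypercube has order $4^n/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minor crossing number of the $n$-dimensional hypercube is
$\Theta(4^n/n)$. This improves the known upper bound by a factor of order $n$
and closes a gap that goes back to the introduction of the invariant. More
generally, we determine, within an absolute constant factor, the minor crossing
number of every Cartesian product of sufficiently many connected graphs of
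bounded order. The same techniques give its order of magnitude for Hamming
graphs and for grids with arbitrary side lengths. For the product of two long
cycles $C_m$ and $C_n$, we obtain the exact asymptotic value $mn/2$.
\end{abstract}

\section{Introduction}

We study how many crossings a drawing of a Cartesian product needs when its
vertices may be spread out into trees. All graphs are finite, and $\crn(G)$ is
the crossing number of $G$ in the plane. The \emph{minor crossing number}
$\mcr(G)$, introduced by Bokal, Fijav\v{z} and Mohar~\cite{BFM}, is the least
value of $\crn(H)$ among the graphs $H$ with a $G$ minor. It suffices to consider
\emph{models} of $G$. A model consists of disjoint trees $T_v$, $v\in V(G)$,
together with one \emph{connecting edge} between $T_u$ and $T_v$ for each
$uv\in E(G)$.

The hypercube $Q_n$ has been a test case for this invariant from the start. Its
crossing number is $\Theta(4^n)$~\cite{SV}, and the bounds in~\cite{BFM} place
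$\mcr(Q_n)$ between $\Omega(4^n/n^2)$ and $O(4^n)$. Bokal, Czabarka, Sz\'ekely and
Vr\v{t}o~\cite{BCSV} adapted the bisection method to the minor crossing number,
which raises the lower bound to $\Omega(4^n/n)$. To our knowledge, the order of
the upper bound has not been improved since~\cite{BFM}. We show that the lower
bound has the right order, and that the reason applies to Cartesian products in
general.

The vertices of $G_1\cp\cdots\cp G_n$ are the tuples $(x_1,\dots,x_n)$ with
$x_i\in V(G_i)$. Two tuples are adjacent if they differ in exactly one coordinate
and are adjacent in that coordinate. A real function $f$ on $V(G)$ is
\emph{Lipschitz} if $|f(u)-f(v)|\le 1$ for every edge $uv$. Probabilities and
variances on a vertex set always refer to the uniform distribution. Following
Alon, Boppana and Spencer~\cite{ABS}, the \emph{spread constant} $\sigma^2(G)$ of
a connected graph is the largest variance of a Lipschitz function on it. We prove
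that the spread constants of the factors govern the minor crossing number of the
product:

\begin{theorem}\label{th:product}
Fix $q\ge2$. Let $G_1,\dots,G_n$ be connected graphs, each with at least two and
at most $q$ vertices. Let $G=G_1\cp\cdots\cp G_n$, $N=|V(G)|$ and
$\sigma^2=\sum_i\sigma^2(G_i)$. Then, as $n\to\infty$,
\[
\Bigl(\frac{2}{729}-o(1)\Bigr)\frac{N^2}{\sigma^2}\le\mcr(G)\le
\Bigl(\frac1{2\pi}+o(1)\Bigr)\frac{N^2}{\sigma^2}.
\]
\end{theorem}

The two constants do not depend on $q$ or on the factors, and their ratio is
below $59$. We do not determine the exact constant. Since $\sigma^2(K_2)=1/4$,
Theorem~\ref{th:product} settles the order of magnitude for hypercubes:

\begin{theorem}\label{th:cube}
We have $\mcr(Q_n)\le 2\cdot4^n/n$ for every $n\ge1$, and
\[
\Bigl(\frac{8}{729}-o(1)\Bigr)\frac{4^n}{n}\le\mcr(Q_n)\le
\Bigl(\frac2\pi+o(1)\Bigr)\frac{4^n}{n}.
\]
\end{theorem}

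For the two usual generalizations of the hypercube, the factors need not be small
and their number need not be large.

\begin{theorem}\label{th:uniform}
Let $k_1\ge\dots\ge k_n\ge2$, let $G_i$ have $k_i$ vertices, and let
$G=G_1\cp\cdots\cp G_n$ and $N=k_1\cdots k_n$. The following hold with absolute
implied constants.
\begin{enumerate}
\item[(i)] If every $G_i$ is complete and $G$ is not planar, then
$\mcr(G)=\Theta(N^2/n)$.
\item[(ii)] If every $G_i$ is a path or a cycle, and either $n\ge4$, or $n=3$ and
$k_2\ge3$, then
\[
\mcr(G)=\Theta\Biggl(\frac{N^2}
{\sqrt{k_1^2+\dots+k_n^2}\,\sqrt{k_2^2+\dots+k_n^2}}\Biggr).
\]
\end{enumerate}
\end{theorem}

The product of two cycles behaves differently. For $3\le m\le n$, its standard
drawing has $(m-2)n$ crossings, and Glebsky and Salazar~\cite{GS} proved that this
is optimal when $n\ge m(m+1)$. Garcia-Moreno and Salazar~\cite{GMS} showed that
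$\mcr(G)\ge\crn(G)/4$ if $G$ has maximum degree four. In that range, these results
place $\mcr(C_m\cp C_n)$ between $(m-2)n/4$ and $(m-2)n$. Asymptotically, each of
these bounds is off by a factor of two:

\begin{theorem}\label{th:torus}
As $\min(m,n)\to\infty$, we have
$\mcr(C_m\cp C_n)=\bigl(\frac12+o(1)\bigr)mn$.
\end{theorem}

Our drawings for the first three theorems sort the vertices into the cells of a
plane grid according to two independent Lipschitz functions, so that only
vertices in equal or neighboring cells cross. They are related to the string
representations in~\cite{BCSV} and to the planar decompositions of Wood and
Telle~\cite{WT}. The lower bounds use separators, as in~\cite{BCSV}. The additional
ingredient is an isoperimetric inequality. It is shown in~\cite{ABS} that the
spread constant controls neighborhoods of radius much larger than $\sqrt n$ in an
$n$th Cartesian power, whereas we need radius one. We obtain this by adapting the
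random restriction argument of Eldan, Kindler, Lifshitz and Minzer~\cite{EKLM}.
For Theorem~\ref{th:torus}, we follow Richter and Thomassen~\cite{RT} in viewing
the rows and columns as a system of closed curves, and we apply a theorem of Pach,
Rubin and Tardos~\cite{PRT} on touching curves.

\section{Auxiliary lemmata}

The first two lemmata provide the drawings. For an integer-valued function $f$ on
a finite set, let $c(f)=\sum_k\PP(f=k)^2$. This is the probability that $f$ takes
the same value at two independent random points.

\begin{lemma}\label{lm:drawing}
Let $G=H_1\cp H_2\cp H_3$ have $N$ vertices, and let $r=|V(H_3)|\ge1$. If $f$ and
$g$ are integer-valued Lipschitz functions on $H_1$ and $H_2$, respectively, then
\[
\mcr(G)\le\Bigl(1+\frac2r\Bigr)c(f)\,c(g)\,N^2 .
\]
\end{lemma}

\begin{proof}
Let $V(H_3)=\{1,\dots,r\}$, $a_i=|f^{-1}(i)|$ and $b_j=|g^{-1}(j)|$. The
\emph{cell} of a vertex $v=(x,y,z)$ is $(i,j)=(f(x),g(y))$. Choose disjoint open
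intervals $I_1,\dots,I_r\subset(-\frac14,\frac14)$, and pairwise distinct offsets
$\delta_v$ with $\delta_v\in I_z$. Draw $T_v$ as the union of the two segments
\[
[i-\tfrac13,i+\tfrac13]\times\{j+\delta_v\}\quad\text{and}\quad
\{i+\delta_v\}\times[j-\tfrac13,j+\tfrac13].
\]
Trees in different cells are disjoint, and any two trees in the same cell cross
twice. So far there are at most $\sum_{i,j}(ra_ib_j)^2$ crossings.

Consider the box $[i+\frac13,i+\frac23]\times(j+I_z)$. The trees ending on its
left side are those of the $a_ib_j$ vertices in cell $(i,j)$ with third coordinate
$z$. The trees ending on its right side are those of the $a_{i+1}b_j$ such
vertices in cell $(i+1,j)$. Prolong the two groups into the box as two bundles of
parallel arcs, and let the bundles cross once. Do the same between vertically
adjacent cells. All these boxes are disjoint, so the number of new crossings is
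\[
r\sum_{i,j}\bigl(a_ia_{i+1}b_j^2+a_i^2b_jb_{j+1}\bigr)\le
2r\sum_{i,j}a_i^2b_j^2,
\]
by the Cauchy--Schwarz inequality.

The ends of an edge $uv$ of $G$ either lie in the same cell, or lie in
horizontally or vertically adjacent cells and have the same third coordinate. In
both cases $T_u$ crosses $T_v$. Subdivide both trees next to one such crossing and
join the two new vertices by a short uncrossed edge. The result is a drawing of a
model of $G$. As $r^2\sum_{i,j}a_i^2b_j^2=c(f)c(g)N^2$, it has at most the stated
number of crossings.
\end{proof}

A distribution $p$ on the integers is \emph{log-concave} if its support is an
interval and $p(k)^2\ge p(k-1)p(k+1)$ for all $k$. The following estimates are
standard.

\begin{lemma}\label{lm:collision}
Let $f=f_1+\dots+f_a$ be a sum of independent integer-valued random variables with
finite supports.
\begin{enumerate}
\item[(i)] If every $f_i$ is log-concave, then $c(f)=O\bigl((1+\Var f)^{-1/2}\bigr)$,
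with an absolute constant.
\item[(ii)] Suppose that the distributions of the $f_i$ come from a fixed finite
list, and that the support of each contains two consecutive integers. Then
$c(f)\le(1+o(1))(4\pi\Var f)^{-1/2}$ as $a\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), recall that convolution preserves log-concavity. Let $p$ be the
distribution of $f$, translated so that its maximum $M$ is attained at $0$, and let
$d=\lceil2/M\rceil$. Monotonicity on each side of $0$ gives $p(\pm d)\le M/2$, and
log-concavity then gives $p(k)\le M2^{-\lfloor|k|/d\rfloor}$. Hence
$\Var f=O(Md^3)=O(M^{-2})$. It remains to note that $c(f)\le M\le1$.

For (ii), let $\varphi_i$ be the characteristic function of $f_i$, and fix
$0<\eta<1$. There are $t_0>0$ and $\rho<1$, depending only on $\eta$ and the list,
such that $|\varphi_i(t)|^2\le\exp(-(1-\eta)t^2\Var f_i)$ for $|t|\le t_0$, and
$|\varphi_i(t)|^2\le\rho$ for $t_0\le|t|\le\pi$. By Parseval's identity,
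\[
c(f)=\frac1{2\pi}\int_{-\pi}^{\pi}\prod_i|\varphi_i(t)|^2\,dt
\le\bigl(4\pi(1-\eta)\Var f\bigr)^{-1/2}+\rho^a .
\]
Since $\Var f=\Theta(a)$ and $\eta$ is arbitrary, (ii) follows.
\end{proof}

We turn to the tools for lower bounds. A partition $(A,B,S)$ of the vertex set of
an $N$-vertex graph is \emph{balanced} if no edge joins $A$ to $B$ and
$|A|,|B|\le2N/3$. We use the weighted planar separator theorem of Alon, Seymour and
Thomas~\cite{AST}: the vertices of a planar graph of order $p$ with nonnegative
vertex weights can be partitioned into $A',B',S'$ so that no edge joins $A'$ to
$B'$, each of $A'$ and $B'$ has at most two thirds of the total weight, and
$|S'|\le\frac32\sqrt{2p}$. The next lemma is a form of the bisection method
of~\cite{BCSV}.

\begin{lemma}\label{lm:separator}
Every graph $G$ with $N$ vertices has a balanced partition $(A,B,S)$ with
$|S|^2\le18(\mcr(G)+N)$.
\end{lemma}

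\begin{proof}
Draw a model of $G$ with $\mcr(G)$ crossings. We may assume that no connecting
edge is crossed: subdivide it close to one end, and add the long part to the tree
at its other end. Turn every crossing into a vertex, and let $U_v$ be the connected
graph that arises from $T_v$. Choose one vertex $t_v$ in every $T_v$. Call these
vertices and the former crossings \emph{roots}, and let $R_v$ be the set of roots
in $U_v$.

In each $U_v$, contract a spanning forest that has exactly one root in every
component. Different $U_v$ meet only in roots, so we obtain a planar graph $P$
whose vertices are the $\mcr(G)+N$ roots. Every root lies in at most two sets
$R_v$. Every $R_v$ is connected in $P$, and so is $R_u\cup R_v$ for $uv\in E(G)$.

Give weight one to each $t_v$ and weight zero to the other roots, and let
$A',B',S'$ be given by the separator theorem. Put $v$ into $S$ if $R_v$ meets $S'$,
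into $A$ if $R_v\subseteq A'$, and into $B$ if $R_v\subseteq B'$. This is a balanced
partition, and $|S|\le2|S'|\le3\sqrt{2(\mcr(G)+N)}$.
\end{proof}

\begin{lemma}\label{lm:iso}
Let $G=G_1\cp\cdots\cp G_n$, where $G_i$ is connected and has $k_i$ vertices. Let
$A,S\subseteq V(G)$, where $S$ contains every vertex outside $A$ that has a
neighbor in $A$. Let $\alpha=\PP(A)$ and $\beta=\PP(S)$.
\begin{enumerate}
\item[(i)] We have $\alpha(1-\alpha)\le\frac12\beta\sqrt{k_1^2+\dots+k_n^2}$.
\item[(ii)] If $k_i\le q$ for all $i$, and $\sigma^2=\sum_i\sigma^2(G_i)$, then
\[
\alpha(1-\alpha)\le\beta\sigma+q^{3/2}\sqrt\beta\,\ln n+\frac1{4n}.
\]
\item[(iii)] If every $G_i$ is complete, then $\alpha(1-\alpha)\le2\beta\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, let $J\subseteq\{1,\dots,n\}$ contain each index
independently with probability $\varepsilon$, and let $y$ be a uniformly random
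assignment of the coordinates outside $J$. We write $\EE_\varepsilon$ for the
expectation over $J$ and $y$. Let $x$ be a uniformly random vertex extending $y$.
Given $J$ and $y$, define, for $i\in J$ and $a\in V(G_i)$,
\[
g_i(a)=\PP(x\in A\mid x_i=a),\qquad b_i(a)=\PP(x\in S\mid x_i=a),\qquad
b=\PP(x\in S),
\]
and let $W=\sum_{i\in J}\Var g_i$. Each $b_i$ has mean $b$, and for every fixed $J$
the average of $b$ over $y$ is $\beta$. Functions with mean zero that depend on
distinct single coordinates are orthogonal. Thus Bessel's inequality, applied to
the indicators of $A$ and $S$, gives $W\le\frac14$ and $\sum_{i\in J}\Var b_i\le b$.
In particular, $W\le\frac12\sqrt W$.

Write $1_A=\sum_Th_T$ for the orthogonal (Hoeffding) decomposition: $T$ ranges over
the subsets of $\{1,\dots,n\}$, and $h_T$ depends only on the coordinates in $T$
and has mean zero in each of them. After subtracting its mean, $g_i$ is the sum of
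the $h_T$ with $T\cap J=\{i\}$, evaluated at $y$. Therefore
$\EE_\varepsilon W=\sum_{T\ne\emptyset}|T|\varepsilon(1-\varepsilon)^{|T|-1}
\EE h_T^2$, and
\begin{equation}\label{eq:variance}
\int_0^1\EE_\varepsilon W\,\frac{d\varepsilon}{\varepsilon}
=\sum_{T\ne\emptyset}\EE h_T^2=\alpha(1-\alpha).
\end{equation}

Let $aa'$ be an edge of $G_i$. If changing the $i$th coordinate of a vertex of $A$
from $a$ to $a'$ takes it out of $A$, then the new vertex lies in $S$. Hence
\begin{equation}\label{eq:step}
g_i(a)-g_i(a')\le b_i(a').
\end{equation}

For (i), sum \eqref{eq:step} along a path from a maximum to a minimum of $g_i$.
The range of $g_i$ has length at most $\sum_ab_i(a)=k_ib$, so
$\Var g_i\le k_i^2b^2/4$. It follows that
$W\le\frac12\sqrt W\le\frac b4(\sum_{i\in J}k_i^2)^{1/2}$. By concavity of the
square root, $\EE_\varepsilon W\le\frac\beta4(\varepsilon\sum_ik_i^2)^{1/2}$, and
\eqref{eq:variance} yields (i).

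For (ii), inequality \eqref{eq:step} shows that $g_i$ changes along each edge by at
most $\max_ab_i(a)\le b+\sqrt{q\Var b_i}$. By the definition of the spread constant,
\[
\sqrt{\Var g_i}\le\sigma(G_i)\bigl(b+\sqrt{q\Var b_i}\bigr).
\]
Using the triangle inequality in $\mathbb R^J$ and $\sigma(G_i)\le q$, we get
\[
\sqrt W\le b\Bigl(\sum_{i\in J}\sigma^2(G_i)\Bigr)^{1/2}+q^{3/2}\sqrt b .
\]
Consequently,
$\EE_\varepsilon W\le\frac12(\beta\sigma\sqrt\varepsilon+q^{3/2}\sqrt\beta)$. We use
this in \eqref{eq:variance} for $\varepsilon\ge n^{-2}$. For smaller $\varepsilon$,
we use $\EE_\varepsilon W\le\frac14\PP(J\ne\emptyset)\le\varepsilon n/4$.
Integration gives (ii).

For (iii), let $u$ and $v$ be independent uniform vertices of $G$. The set
$Q=\prod_i\{u_i,v_i\}$ induces a hypercube of dimension at most $n$, and given $Q$,
each of $u$ and $v$ is uniform in $Q$. Let $\alpha_Q$ and $\beta_Q$ be the densities
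of $A$ and $S$ in $Q$. Applying (i) in $Q$, we obtain
\[
\PP(u\in A,\ v\notin A\mid Q)\le\min(\alpha_Q,1-\alpha_Q)
\le2\alpha_Q(1-\alpha_Q)\le2\beta_Q\sqrt n .
\]
Averaging over $Q$ proves (iii).
\end{proof}

Two Jordan curves \emph{touch} if they have exactly one common point and do not
cross there. We need the following result only in the proof of
Theorem~\ref{th:torus}.

\begin{lemma}[\cite{PRT}]\label{lm:touch}
There are constants $C,c>0$ with the following property. Consider $k$ Jordan curves
in the plane, no three through one point, with $t\ge Ck$ touching pairs. Then the
curves have at least $c\,t\,(\log\log(t/k))^{1/504}$ intersection points.
\end{lemma}

\section{Product theorems and consequences}

We begin with the general theorem, from which the asymptotic bounds for the
hypercube follow at once.

\begin{proof}[Proof of Theorem~\ref{th:product}]
The indicator of $\lfloor|V(G_i)|/2\rfloor$ vertices of $G_i$ is Lipschitz and has
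variance at least $2/9$. Thus $2/9\le\sigma^2(G_i)\le q^2$, and
$\sigma^2=\Theta(n)$.

First we prove the upper bound. The Lipschitz functions on $G_i$ that vanish at a
given vertex form a polytope, and the variance, being convex, attains its maximum
at an extreme point $f_i$. The edges on which $f_i$ changes by exactly one form a
connected spanning subgraph. Otherwise, $f_i$ could be shifted slightly in either
direction on a component of this subgraph that misses the given vertex. Hence $f_i$
is integer-valued and takes two consecutive values. As $q$ is fixed, only finitely
many distributions occur among the $f_i$.

Let $H_3$ be the product of $\lceil\ln n\rceil$ of the factors. Divide the other
factors into two groups, in each of which the spread constants sum to
$(\frac12+o(1))\sigma^2$, and let $H_1$ and $H_2$ be the products of these groups.
Let $f$ and $g$ be the corresponding sums of the functions $f_i(x_i)$. They are
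Lipschitz, and Lemma~\ref{lm:collision}(ii) gives
\begin{equation}\label{eq:collision}
c(f)\,c(g)\le\frac{1+o(1)}{2\pi\sigma^2}.
\end{equation}
Since $|V(H_3)|\to\infty$, Lemma~\ref{lm:drawing} gives the upper bound.

For the lower bound, we claim that every balanced partition $(A,B,S)$ of $G$
satisfies
\begin{equation}\label{eq:separator}
|S|\ge\Bigl(\frac29-o(1)\Bigr)\frac N\sigma .
\end{equation}
Let $\alpha=|A|/N$ and $\beta=|S|/N$. We may assume that
$\beta\le1/\sigma=O(n^{-1/2})$. Then $\frac13-\beta\le\alpha\le\frac23$ implies
$\alpha(1-\alpha)\ge\frac29-o(1)$, while the last two terms in
Lemma~\ref{lm:iso}(ii) tend to zero. This proves \eqref{eq:separator}. By
Lemma~\ref{lm:separator},
\[
18(\mcr(G)+N)\ge\Bigl(\frac4{81}-o(1)\Bigr)\frac{N^2}{\sigma^2}.
\]
Finally, $N=o(N^2/\sigma^2)$, because $N\ge2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cube}]
The asymptotic bounds are the case $N=2^n$, $\sigma^2=n/4$ of
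Theorem~\ref{th:product}. For the explicit bound we may assume $n\ge4$, since
smaller hypercubes are planar. Let $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$,
so that $ab\ge6n^2/25$. Apply Lemma~\ref{lm:drawing} to $Q_a\cp Q_b\cp K_1$, with $f$
and $g$ the Hamming weights. We have $c(f)=\binom{2a}{a}4^{-a}\le(\pi a)^{-1/2}$, and
likewise for $g$. Therefore
$\mcr(Q_n)\le3\cdot4^n/(\pi\sqrt{ab})\le2\cdot4^n/n$.
\end{proof}

The next proof has the same structure, but uses the parts of
Lemmata~\ref{lm:collision} and~\ref{lm:iso} that have no error terms.

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
For the upper bounds, define $f_i$ on $G_i$ as follows. In case (i), it is the
indicator of $\lfloor k_i/2\rfloor$ vertices. In case (ii), it is the distance from
an end of the path, or from a vertex of the cycle. Each $f_i$ is Lipschitz and has a
log-concave distribution. Its variance is $\Theta(1)$ in case (i) and
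$\Theta(k_i^2)$ in case (ii). Let $H_1$ and $H_2$ be the products of the factors with
odd and even indices, let $f$ and $g$ be the corresponding sums of the $f_i$, and let
$H_3=K_1$; an empty product is $K_1$. Put
\[
s=(k_1^2+\dots+k_n^2)^{1/2},\qquad s'=(k_2^2+\dots+k_n^2)^{1/2}.
\]
Since the $k_i$ are nonincreasing, the squares with odd indices sum to at least
$s^2/2$, and those with even indices sum to at least $s'^2/2$. By
Lemma~\ref{lm:collision}(i), the product $c(f)c(g)$ is $O(1/n)$ in case (i) and
$O(1/(ss'))$ in case (ii). Lemma~\ref{lm:drawing} gives both upper bounds.

For the lower bounds, note that in a balanced partition the densities $\alpha$ of $A$
and $\beta$ of $S$ satisfy $\beta\ge\frac16$ or $\alpha(1-\alpha)\ge\frac5{36}$. In
case (i), Lemmata~\ref{lm:separator} and~\ref{lm:iso}(iii) thus give
$\mcr(G)+N=\Omega(N^2/n)$. As $n\le\log_2N$, the term $N$ can be dropped once $N$
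exceeds an absolute constant. The finitely many remaining nonplanar graphs have
$\mcr(G)\ge1$.

In case (ii), we may pass to a spanning subgraph and assume that all factors are
paths. Let $\ell=\lceil s'\rceil$ and $t=\max(1,\lfloor k_1/\ell\rfloor)$, so that
$t\le s/s'$. Cut $G_1$ into $t$ paths with at most $2\ell$ vertices each. This
partitions $G$ into grids $F_1,\dots,F_t$, say of orders $N_1,\dots,N_t$, in each of
which the squared orders of the factors sum to $O(s'^2)$. By
Lemmata~\ref{lm:separator} and~\ref{lm:iso}(i), we have
$\mcr(F_j)+N_j=\Omega(N_j^2/s'^2)$. A model of $G$ contains disjoint models of the
$F_j$, and $\sum_jN_j^2\ge N^2/t$. Hence
\[
\mcr(G)+N=\Omega\Bigl(\frac{N^2}{t\,s'^2}\Bigr)
=\Omega\Bigl(\frac{N^2}{ss'}\Bigr).
\]
It remains to show that $N\le81\mcr(G)$. If $n\ge4$, cut each of the first four
factors into paths with two or three vertices, and the other factors into single
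vertices. This partitions $G$ into subgraphs with at most $81$ vertices, each
containing $Q_4$. If $n=3$ and $k_2\ge3$, cut the first two factors into paths with
three to five vertices, and the third into paths with two or three vertices. The
resulting subgraphs have at most $75$ vertices and contain $P_3\cp P_3\cp P_2$, where
$P_k$ is the path on $k$ vertices. Neither $Q_4$ nor $P_3\cp P_3\cp P_2$ is planar, so
every subgraph contributes a crossing.
\end{proof}

For two cycles, the term $N$ in Lemma~\ref{lm:separator} is as large as the quantity
we wish to estimate. We count crossings between rows and columns instead.

\begin{proof}[Proof of Theorem~\ref{th:torus}]
For the upper bound, we may assume that $m$ and $n$ are even, since $C_m\cp C_n$ is a
minor of any product of two cycles that are at least as long. Embed the product of a
two-way infinite path with $C_n$ in the punctured plane, and color its square faces
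black and white like a chessboard. Inside every face, draw a slightly smaller copy of
its boundary. Around each vertex of the grid there are now four corners of these
copies. Join the two black corners by an edge, and also the two white corners, so
that these two \emph{diagonals} cross once. Then erase the original grid.

Each edge of the grid borders one face of each color. Hence contracting the black
diagonals turns the black part of the drawing into a copy of the grid, and the same
holds for the white part. Keep only the diagonals at $m/2$ consecutive copies of
$C_n$, and the edges joining them. We obtain models of two disjoint copies of
$P_{m/2}\cp C_n$, drawn with $mn/2$ crossings. At each vertex of the first and the last
copy of $C_n$, join the two diagonals by a short uncrossed edge next to their crossing.
This completes a model of $C_m\cp C_n$.

For the lower bound, draw a model of $C_m\cp C_n$ with $X=\mcr(C_m\cp C_n)\le mn$
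crossings. The \emph{rows} are the $m$ copies of $C_n$, and the \emph{columns} are the
$n$ copies of $C_m$. An edge of $T_v$ \emph{belongs} to the row and the column of $v$,
and a connecting edge belongs to the row or column containing the edge that it
represents. Call a pair of a row and a column \emph{spoiled} if an edge belonging to
the row crosses an edge belonging to the column. Every edge belongs to at most one row
and at most one column, so at most $2X$ pairs are spoiled.

Thicken the model into thin ribbons that follow the drawing and overlap only at its
crossings. Each $T_v$ becomes an immersed disk with four ribbons attached to its
boundary, two for its row and two for its column. In this disk, join the two row
ribbons by one simple arc and the two column ribbons by another, so that the arcs have
exactly one common point. If their ends alternate, this point is a crossing. Otherwise,
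start with disjoint arcs and push a finger from one of them until it meets the other.
In either case, the arcs can be chosen to run at most twice each along any edge of
$T_v$.

Joining the arcs through the ribbons gives one closed curve for every row and every
column. Each crossing of the drawing produces at most $16$ intersection points. Thus
there are at most $16X+mn\le17mn$ intersection points in all, and we may assume that no
three strands pass through one point. At a self-crossing of a closed curve, one of the
two smoothings leaves a single closed curve. We apply it at one self-crossing after
another, and obtain $m+n$ Jordan curves with the same mutual intersections.

The two curves of a pair that is not spoiled have exactly one common point. By the
Jordan curve theorem they cannot cross there, so they touch. Hence there are
$t\ge mn-2X$ touching pairs. Suppose that $X\le(\frac12-\eta)mn$ for a fixed $\eta>0$.
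Then $t\ge2\eta mn$ and $t/(m+n)\ge\eta\min(m,n)$. If $\min(m,n)$ is large enough,
Lemma~\ref{lm:touch} gives more than $17mn$ intersection points, a contradiction.
\end{proof}

We close with two consequences of the proof of Theorem~\ref{th:product}. The first
expresses the answer in terms of the treewidth $\tw(G)$.

\begin{corollary}\label{cr:treewidth}
For every $q$ there is an $n_0$ such that every Cartesian product $G$ of at least $n_0$
connected graphs, each with at least two and at most $q$ vertices, satisfies
\[
\tfrac1{240}\tw(G)^2\le\mcr(G)\le4\tw(G)^2 .
\]
\end{corollary}

\begin{proof}
Every graph has a balanced partition with $|S|\le\tw(G)+1$, so \eqref{eq:separator}
gives $\tw(G)\ge(\frac29-o(1))N/\sigma$. In the notation of the proof of
Theorem~\ref{th:product}, let $F=\sum_{i=1}^nf_i(x_i)$. By independence and the
Cauchy--Schwarz inequality,
$\max_k\PP(F=k)\le\max_k\PP(f+g=k)\le\sqrt{c(f)c(g)}$. The sets $F^{-1}(\{k,k+1\})$ form
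a path decomposition of $G$, so \eqref{eq:collision} gives
$\tw(G)\le(\sqrt{2/\pi}+o(1))N/\sigma$. Now use Theorem~\ref{th:product}, together with
$729/\pi<240$ and $81/(8\pi)<4$.
\end{proof}

The second shows that a bounded number of handles or crosscaps does not change the
order of magnitude. For a surface $\Sigma$, define $\mcr_\Sigma$ like $\mcr$, with
drawings in $\Sigma$.

\begin{corollary}\label{cr:surface}
Fix a closed surface $\Sigma$. Under the assumptions of Theorem~\ref{th:product}, we
have $\mcr_\Sigma(G)=\Theta(N^2/\sigma^2)$ as $n\to\infty$. In particular,
$\mcr_\Sigma(Q_n)=\Theta(4^n/n)$.
\end{corollary}

\begin{proof}
The upper bound follows from $\mcr_\Sigma(G)\le\mcr(G)$. For the lower bound, repeat the
proof of Lemma~\ref{lm:separator} in $\Sigma$. The graph $P$ now embeds in $\Sigma$, so
it excludes a fixed complete minor. For such graphs the weighted separator theorem holds
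with $|S'|=O(\sqrt{|V(P)|})$~\cite{AST2}. We obtain a balanced partition with
$|S|^2=O(\mcr_\Sigma(G)+N)$, and \eqref{eq:separator} completes the proof.
\end{proof}

\end{document}
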